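\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step~#1.}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Free-boundary Euler flow via a truncated boundary condition]{Free-boundary 3D Euler flow of limited regularity via a truncated boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Aydin, Kukavica, O\.za\'nski, and Tuffaha: under the Rayleigh-Taylor condition, the Lagrangian free-boundary Euler equations have a unique local solution if the initial velocity is in $H^{2.5+\delta}$ and its vorticity is in $H^{2+\delta}$ near the free surface. We leave the equations in the interior unchanged and truncate only the boundary condition, in frequency. This turns the problem into an ordinary differential equation in $H^{2.5+\delta}$. A single estimate, for the difference of two solutions, then gives both the uniform bounds and uniqueness.
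\end{abstract}
\maketitle

\section{Introduction}
This note concerns the three-dimensional incompressible Euler equations with a free surface and without surface tension. In Lagrangian variables they read
\begin{equation}\label{euler}
\p_t v_i+a_{ki}\p_k q=0,\qquad a_{ki}\p_k v_i=0,\qquad \eta_t=v,
\end{equation}
where $v$ is the velocity, $q$ the pressure, $\eta$ the particle map, and $a=(\na\eta)^{-1}$.

Ebin \cite{E} showed that the problem can be ill-posed when the Rayleigh-Taylor sign condition fails, and Wu \cite{W1,W2} proved well-posedness in Sobolev spaces for irrotational flows. For flows with vorticity, the a~priori estimates of \cite{ChL} were followed by constructions using Nash-Moser iteration \cite{Lin} and horizontal smoothing \cite{CS1,CS2}; see also \cite{SZ,ZZ}. In Eulerian variables, velocities in $H^{2.5+\delta}$ were reached in \cite{WZZZ} by paradifferential calculus, and in \cite{IPTT} by a regularized time-stepping scheme. For recent work on simplifying the construction of Euler flows in a fixed domain, see \cite{KO2}.

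In Lagrangian variables, one wants $\eta$ to be half a derivative smoother than $v$ near the surface. Kukavica, Tuffaha, and Vicol \cite{KTV} drew this gain from the Cauchy invariance, and Kukavica and O\.za\'nski \cite{KO1} localized the resulting a~priori bounds. The corresponding existence and uniqueness theorem is due to Aydin, Kukavica, O\.za\'nski, and Tuffaha \cite{AKOT}. The obstacle they identify is that an approximation must preserve both the Cauchy invariance and the Rayleigh-Taylor cancellation. They therefore smooth the datum and invoke the existence theorem of \cite{CS2}. Their argument then needs three energy estimates: the one from \cite{KO1}, one in $H^4$ that keeps the smooth solutions alive on a common time interval, and one for uniqueness.

Here we exhibit an approximation that preserves both structures and is solved by Picard's theorem. The resulting proof has one elliptic lemma and one energy estimate. It relies on no existence theorem and no a~priori bound for the Euler equations.

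\subsection{The Lagrangian setting}
Let $\Omega=\TT^2\times(0,1)$, with bottom $\Gamma_0=\{x_3=0\}$ and top $\Gamma_1=\{x_3=1\}$. We take the period to be $2\pi$; its value plays no role. The system \eqref{euler} is supplemented by
\begin{equation}\label{data}
\eta(0)=x,\qquad v(0)=v_0,\qquad v_3=0\ \text{ on }\Gamma_0,
\end{equation}
and
\begin{equation}\label{top}
q=0\ \text{ on }\Gamma_1.
\end{equation}
We write $\eta=x+\xi$, with $\xi$ periodic. For a general map $\eta$, we let $a$ be the adjugate matrix of $\na\eta$. It is quadratic in $\na\eta$, it satisfies the Piola identity $\p_ka_{ki}=0$, and its third row is
\[
N=\p_1\eta\times\p_2\eta .
\]
Since $\p_t\det\na\eta=a_{ki}\p_kv_i$, solutions have $\det\na\eta=1$, so the two meanings of $a$ agree. The first equation in \eqref{euler} is then equivalent to
\begin{equation}\label{mom}
\p_j\eta\cdot v_t=-\p_jq,\qquad j=1,2,3 .
\end{equation}
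Taking the curl gives $\p_t(\na v_m\times\na\eta_m)=0$, which is the Cauchy invariance. Thus, with $\omega_0=\curl v_0$,
\begin{equation}\label{cauchy}
\CC_\eta v=(\omega_0,0),\qquad\text{where}\quad \CC_\eta G=(\na G_m\times\na\eta_m,\ a_{ki}\p_kG_i).
\end{equation}
Note that $\CC_{\id}=(\curl,\dv)$.

Fix $\delta>0$ and a smooth cutoff $\chi=\chi(x_3)\in[0,1]$ that equals $1$ near $\Gamma_1$. Set
\[
\sigma=1.5+\delta,\qquad \na'=(\p_1,\p_2),\qquad \Lambda=(1-\p_1^2-\p_2^2)^{1/2},\qquad S=\Lambda^\sigma .
\]
The norms of $H^k=H^k(\Omega)$ and $H^k(\Gamma_1)$ are $\|\cdot\|_k$ and $|\cdot|_k$. We denote by $H^k_*$ the space of vector fields $G\in H^k$ with $G_3=0$ on $\Gamma_0$, and by $C_TX$ and $L^\infty_TX$ the continuous and the bounded functions from $[0,T]$ to $X$. All constants may depend on $\delta$ and $\chi$. Those in $\lec$ depend on nothing else, and those in $\lec_M$ and $C_M$ may also depend on the numbers $M$ and $b$ below.

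\subsection{The main result}
Given $v_0$, let $q_0$ solve $\Delta q_0=-\p_i(v_0)_j\p_j(v_0)_i$ in $\Omega$, with $q_0=0$ on $\Gamma_1$ and $\p_3q_0=0$ on $\Gamma_0$. The following is \cite[Theorem~1]{AKOT}, where it is stated for $\delta\le1/2$.

\begin{thm}\label{T1}
Let $v_0\in H^{2.5+\delta}_*$ be divergence-free, with $\chi\omega_0\in H^{2+\delta}$ and $\p_3q_0\le-b<0$ on $\Gamma_1$. There exist $T>0$ and $C$, depending only on $\|v_0\|_{2.5+\delta}$, $\|\chi\omega_0\|_{2+\delta}$, and $b$, and a solution $(v,q,\eta)$ of \eqref{euler}--\eqref{top} on $[0,T]$ such that
\begin{equation}\label{bound}
\sup_{t\in[0,T]}\bigl(\|v\|_{2.5+\delta}+\|q\|_{2.5+\delta}+\|\chi q\|_{3+\delta}+\|\chi\eta\|_{3+\delta}\bigr)\le C
\end{equation}
and
\begin{equation}\label{RT}
\p_3q\le-b/2\quad\text{on }\Gamma_1\times[0,T].
\end{equation}
Moreover, $v,\eta\in C_TH^s$ and $\chi\eta\in C_TH^{s+0.5}$ for all $s<2.5+\delta$. The solution is unique among those for which the left side of \eqref{bound} is finite.
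\end{thm}

For $n\in\{1,2,\dots,\infty\}$, let $P$ be the projection onto the horizontal Fourier modes $|\kappa|\le n$, and let $P^\perp=I-P$. We replace \eqref{top} by
\begin{equation}\label{trunc}
Pq=0,\qquad P^\perp(N\cdot Sv)=0\qquad\text{on }\Gamma_1 .
\end{equation}
An \emph{$n$-solution} is a solution of \eqref{euler}, \eqref{data}, and \eqref{trunc}, for some initial velocity, with $v,q\in L^\infty_TH^{\sigma+1}$. The case $n=\infty$ is the original problem. No constant below depends on $n$.

Throughout, $\varepsilon\in(0,1)$ is a small number that depends only on $\delta$ and $\chi$. We call a pair $(\xi,v)\in H_*^{\sigma+1}\times H_*^{\sigma+1}$ \emph{$M$-bounded} if
\[
\|\xi\|_{\sigma+1}<\varepsilon,\qquad \|v\|_{\sigma+1}+\|\chi\na'\xi\|_{\sigma+1/2}\le M .
\]
By the trace theorem, this implies $|\xi|_{\sigma+1}\le C_M$. The only energy estimate in the paper is the following.

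\begin{lemma}[Stability]\label{L2}
Let $n\le\infty$ and $T\le1$. Let $(v,q,\eta)$ and $(\tilde v,\tilde q,\tilde\eta)$ be $n$-solutions that are $M$-bounded on $[0,T]$, and let the first satisfy \eqref{RT}. Then $V=v-\tilde v$ and $E=\eta-\tilde\eta$ satisfy
\[
\|V(t)\|_\sigma+\|E(t)\|_\sigma+\|\chi E(t)\|_{\sigma+1/2}\le C_b\,e^{C_Mt}\bigl(\|V(0)\|_\sigma+\|\chi\curl V(0)\|_{\sigma-1/2}\bigr)
\]
on $[0,T]$, where $C_b$ depends on $b$ but not on $M$.
\end{lemma}

\subsection{Sketch of the proof}
The acceleration $F=v_t$ solves a div-curl system. In the interior, the coefficients $\na\eta$ multiply $\na F$, so no derivative is lost. The loss comes only from the boundary condition $F\cdot\na'\eta=-\na'q=0$. For $n<\infty$, \eqref{trunc} retains finitely many modes of this condition, and so we obtain an ODE in $H^{\sigma+1}$. Its solutions are exact Euler flows, which keep the Cauchy invariance. The second condition in \eqref{trunc} is chosen so that the surface pressure, which now lives at high frequencies, is orthogonal to the quantity it meets in the energy estimate.

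A horizontal translate of an $n$-solution is again an $n$-solution. Comparing the two by Lemma~\ref{L2} bounds one more tangential derivative, uniformly in $n$. This is enough to let $n\to\infty$. The same lemma with $n=\infty$ gives uniqueness.

Several ingredients are borrowed. Treating the Lagrangian equations as an ODE, and deducing regularity from its symmetries, goes back to Ebin and Marsden \cite{EM}. Comparison with translates is the classical method of difference quotients. The boundary energy is that of \cite{ChL,CS1}, the use of the Cauchy invariance follows \cite{KTV,KO1}, and the norm in Lemma~\ref{L2} is essentially the one in the uniqueness proof of \cite{AKOT}. The function $\pi$ in Section~\ref{s:pressure} is a good unknown in the sense of Alinhac \cite{A}; see also \cite{MR}. We are not aware of an earlier use of the truncation \eqref{trunc}.

\section{Proof of Theorem~\ref{T1}: existence}
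Besides trace theorems and elliptic regularity for the Laplacian, we use two standard facts. The first is the product law \cite[Theorem~8.3.1]{H}
\begin{equation}\label{prod}
H^{r_1}\cdot H^{r_2}\subset H^r\qquad\text{if}\quad r\le\min(r_1,r_2),\quad r_1+r_2>0,\quad r_1+r_2-r>d/2,
\end{equation}
on $\TT^2$ with $d=2$, and on $\Omega$ with $d=3$ and $r\ge0$. In particular, $H^\sigma(\Omega)$ acts by multiplication on $H^r(\Omega)$ for $0\le r\le\sigma$, and on $H^r(\Gamma_1)$ for $|r|\le\sigma-1/2$. The second is the div-curl inequality (cf.~\cite{BB}): for $k>1$ and $G=(G',G_3)\in H^k_*$,
\begin{equation}\label{dc}
\|G\|_k\lec\|\curl G\|_{k-1}+\|\dv G\|_{k-1}+|G_3|_{k-1/2}+\Bigl|\int_\Omega G'\Bigr| .
\end{equation}
(In a slab, the Dirichlet estimate for $\Delta G_3=\p_3\dv G-(\curl\curl G)_3$ bounds $G_3$. One then knows $\p_3G'$ and the horizontal divergence and curl of $G'$, hence $\na G'$.) If $\|\xi\|_{\sigma+1}<\varepsilon$, then \eqref{prod} and \eqref{dc} give
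\begin{equation}\label{dceta}
\|G\|_k\lec\|\CC_\eta G\|_{k-1}+|G_3|_{k-1/2}+\|G\|_0,\qquad \sigma\le k\le\sigma+1 .
\end{equation}

We write $O(f)$ for a linear expression in the components of $f$ whose coefficients are polynomials in $\na\eta$ and $\na v$, and also in $\na\tilde\eta$ and $\na\tilde v$ when two solutions are present. For $M$-bounded solutions, $\|O(f)\|_r\lec_M\|f\|_r$ whenever $0\le r\le\sigma$.

\step{1} We express the acceleration in terms of $\xi$ and $v$.\medskip

Let
\[
\KK_\eta G=\bigl(\CC_\eta G,\ P^\perp(N\cdot SG)|_{\Gamma_1}\bigr),
\]
and let $\dot a$ and $\dot N$ be the derivatives of $a$ and $N$ with respect to $\eta$ in the direction $v$. Since $\na v_m\times\na v_m=0$, the relation $\eta_t=v$ implies
\begin{equation}\label{Kt}
\p_t(\KK_\eta v)=\KK_\eta v_t+B,\qquad B=\bigl(0,\ \dot a_{ki}\p_kv_i,\ P^\perp(\dot N\cdot Sv)\bigr).
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(\Gamma_1;\mathbb R^2)$ onto the closed span of the constant vectors and the gradients $\na'Pf$. It is a Fourier multiplier, and $\Pi\na'q=\na'Pq$. Along an $n$-solution, $\KK_\eta v$ is constant by \eqref{cauchy} and \eqref{trunc}. Hence, by \eqref{mom}, the acceleration $F=v_t$ solves
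\begin{equation}\label{F}
\KK_\eta F=-B,\qquad \Pi(F\cdot\na'\eta)=0,
\end{equation}
where $F\cdot\na'\eta=(F\cdot\p_1\eta,F\cdot\p_2\eta)|_{\Gamma_1}$. The next lemma is proved in Section~\ref{s:acc}.

\begin{lemma}[Acceleration]\label{L3}
Let $n\le\infty$. For $\xi,v\in H_*^{\sigma+1}$ with $\|\xi\|_{\sigma+1}<\varepsilon$, the system \eqref{F} has a unique solution $F=F(\xi,v)\in H^\sigma_*$.

\textup{(i)} If $n<\infty$, then $F$ is a smooth map into $H_*^{\sigma+1}$, and $\|F\|_{\sigma+1}\lec n\|v\|_{\sigma+1}^2$.

\textup{(ii)} If $(\xi,v)$ and $(\tilde\xi,\tilde v)$ are $M$-bounded, then $\|F\|_{\sigma+1/2}\le C_M$ and, for $k\in\{\sigma-1/2,\sigma\}$,
\begin{equation}\label{lip}
\|F-\tilde F\|_k\lec_M\|\xi-\tilde\xi\|_{k+1/2}+|\xi-\tilde\xi|_{k+1/2}+\|v-\tilde v\|_{k+1/2}.
\end{equation}
\end{lemma}

We record the consequences for an $M$-bounded $n$-solution. It satisfies $v_t=F(\xi,v)$, so $\xi$ and $v$ are Lipschitz in time with values in $H^{\sigma+1}$ and $H^{\sigma+1/2}$, respectively. Applying \eqref{lip} with $k=\sigma$ at two different times gives $\|F_t\|_\sigma\le C_M$. Moreover, $\p_jq=-F\cdot\p_j\eta$, and $q$ has zero mean on $\Gamma_1$. Writing $\gamma=-\p_3q|_{\Gamma_1}$, we obtain
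\begin{equation}\label{qb}
\|q\|_{\sigma+1}+|q|_{\sigma+1}+\|\gamma\|_{L^\infty}+\|\gamma_t\|_{L^\infty}\le C_M .
\end{equation}
Since $q=P^\perp q$ on $\Gamma_1$, it follows that
\begin{equation}\label{qsmall}
\|\na'q\|_{L^\infty(\Gamma_1)}\lec|q|_{\sigma+1/2}\lec_M n^{-1/2}.
\end{equation}

\step{2} We solve the truncated problem for $n<\infty$.\medskip

By Lemma~\ref{L3}(i) and Picard's theorem, the ODE
\[
\xi_t=v,\qquad v_t=F(\xi,v),\qquad (\xi,v)(0)=(0,Pv_0)
\]
has a maximal solution in $H_*^{\sigma+1}\times H_*^{\sigma+1}$, with $\|\xi\|_{\sigma+1}<\varepsilon$, on an interval $[0,T_n)$. By \eqref{Kt} and \eqref{F}, $\KK_\eta v$ keeps its initial value $(P\omega_0,0,0)$. Also by \eqref{F}, the field $F_m\na\eta_m$ is curl-free, and its horizontal components have zero mean on $\Gamma_1$. It thus equals $-\na q$ for a periodic function $q$, which we normalize to have zero mean on $\Gamma_1$. The last equation in \eqref{F} then gives $Pq=0$ on $\Gamma_1$. So $(v,q,\eta)$ is an $n$-solution.

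The ODE commutes with horizontal translations. Since $Pv_0$ has finitely many horizontal modes, its translates depend smoothly in $H^{\sigma+1}$ on the translation parameter. Differentiable dependence on the initial data therefore gives
\begin{equation}\label{qual}
\na'\xi\in C([0,T_n);H^{\sigma+1}).
\end{equation}

Finally, at $t=0$ we have $\Delta q=-\p_i(Pv_0)_j\p_j(Pv_0)_i$ in $\Omega$ and $\p_3q=0$ on $\Gamma_0$, while $|q|_{\sigma+1/2}\to0$ as $n\to\infty$ by \eqref{qsmall}. Hence $q(0)\to q_0$ in $H^{\sigma+1}\subset C^1(\overline\Omega)$. From now on we take $n$ so large that $\gamma(0)\ge3b/4$.

\step{3} We obtain a time interval and bounds independent of $n$.\medskip

Let $K=\|v_0\|_{\sigma+1}+\|\chi\omega_0\|_{\sigma+1/2}$. The numbers $M$ and $T\le1$ are chosen below. Suppose that the solution is $M$-bounded on $[0,t]$, where $t\le T$ and $t<T_n$. If $T$ is small in terms of $M$ and $b$, then $\xi_t=v$ and \eqref{qb} give
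\begin{equation}\label{boot}
\|\xi\|_{\sigma+1}\le\varepsilon/2,\qquad\gamma\ge b/2\qquad\text{on }[0,t].
\end{equation}
We apply Lemma~\ref{L2} with $(\tilde\xi,\tilde v,\tilde q)=(\xi,v,q)(\cdot+he_\alpha)$, for $\alpha=1,2$. Dividing by $h$ and letting $h\to0$ yields
\[
\|\na'v\|_\sigma+\|\chi\na'\xi\|_{\sigma+1/2}\lec C_b\,e^{C_MT}K .
\]
Also, $\|v\|_\sigma\lec K+C_MT$, while \eqref{cauchy}, \eqref{dceta}, and the trace theorem give $\|v\|_{\sigma+1}\lec K+\|\na'v\|_\sigma+\|v\|_\sigma$. Therefore,
\begin{equation}\label{close}
\|v\|_{\sigma+1}+\|\chi\na'\xi\|_{\sigma+1/2}\le C_1\bigl(e^{C_MT}K+C_MT\bigr)\qquad\text{on }[0,t],
\end{equation}
where $C_1\ge1$ depends on $b$ but not on $M$.

Set $M=4C_1(K+1)$, and take $T$ so small that also $C_MT\le1/2$. The right side of \eqref{close} is then at most $M/2$. The left side is at most $K$ initially, and it is continuous in time by \eqref{qual}. Hence the solution is $M$-bounded and satisfies \eqref{boot} on all of $[0,T]\cap[0,T_n)$. If $T_n\le T$, then Lemma~\ref{L3}(i) shows that $(\xi,v)$ has a limit as $t\to T_n$, and by \eqref{boot} this limit lies in the domain of $F$. This contradicts maximality, so $T_n>T$.

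\step{4} We recover the remaining normal derivative.\medskip

By Step~3, $\chi\na\na'\xi$ is bounded in $C_TH^{\sigma-1/2}$. We claim the same for $y=\chi\p_3^2\xi$, which we know to belong to $C_TL^2$. Differentiating \eqref{cauchy} in $x_3$ gives
\[
\p_t(\CC_\eta\p_3\xi)=(\p_3P\omega_0,0)+O(\na\p_3\xi).
\]
We integrate in time, multiply by $\chi$, and keep the first two components of the curl together with the divergence. The result is
\[
\mathcal My=g+\int_0^tO(y),\qquad \|g\|_{C_TH^{\sigma-1/2}}\le C_M,
\]
where $g$ collects the terms containing $\chi\p_3P\omega_0$ or $\chi\na'\p_3\xi$. The matrix $\mathcal M$ differs from the matrix of $y\mapsto(-y_2,y_1,y_3)$ by at most $C\varepsilon$ in the algebra $H^\sigma$, so its inverse is bounded in $H^\sigma$. By iteration, this linear Volterra equation has a solution of norm at most $C_M$ in $C_TH^{\sigma-1/2}$. By Gronwall's lemma, it has only one solution in $C_TL^2$. This proves the claim.

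Thus $\na^2(\chi\xi)$ is bounded in $H^{\sigma-1/2}$. Next, $\chi\p_jq=-F\cdot\chi\p_j\eta$ is bounded in the algebra $H^{\sigma+1/2}$. Consequently,
\begin{equation}\label{normal}
\|\chi\xi\|_{\sigma+3/2}+\|\chi q\|_{\sigma+3/2}\le C_M\qquad\text{on }[0,T].
\end{equation}

\step{5} We let $n\to\infty$.\medskip

The functions $\xi$ and $v$ are bounded in $H^{\sigma+1}$, and $F$ is bounded in $H^{\sigma+1/2}$. All three are Lipschitz in time with values in $H^\sigma$, uniformly in $n$. By the Arzel\`a-Ascoli theorem and interpolation, along a subsequence $F$ converges in $C_TH^\sigma$, while $\xi$ and $v$ converge in $C_TH^s$ for every $s<\sigma+1$. By \eqref{mom}, $q$ converges in $C_TH^s$ as well. For $s>2.5$ we have $H^s\subset C^1(\overline\Omega)$, so \eqref{euler}, \eqref{data}, and \eqref{RT} pass to the limit, and \eqref{qsmall} gives \eqref{top}. The bound \eqref{bound} follows from Step~3, \eqref{qb}, and \eqref{normal} by weak lower semicontinuity. Interpolation gives $\chi\eta\in C_TH^{s+0.5}$.

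\medskip
To complete the proof of existence, it remains to establish the two lemmas.

\subsection{Proof of Lemma~\ref{L3}}\label{s:acc}
Let $k\in\{\sigma-\frac12,\sigma,\sigma+\frac12,\sigma+1\}$. We consider the operator
\[
L_\eta G=\bigl(\KK_\eta G,\ \Pi(G\cdot\na'\eta)\bigr)
\]
from $H^k_*$ to
\[
X^k=\curl H^k\times H^{k-1}\times P^\perp H^{k-\sigma-1/2}(\Gamma_1)\times\Pi H^{k-1/2}(\Gamma_1),
\]
where the first factor carries the norm of $H^{k-1}$.

\emph{The flat case.} Let $f=\curl G$, with $G\in H^k$, and let $g\in H^{k-1}$. We add to $G$ the gradient of the solution of a Neumann problem, and then a horizontal constant, to arrange that
\[
\dv G=g,\qquad G_3|_{\Gamma_0}=0,\qquad G_3|_{\Gamma_1}=|\TT^2|^{-1}\int_\Omega g,\qquad\int_\Omega G'=0 .
\]
Then $\|G\|_k\lec\|f\|_{k-1}+\|g\|_{k-1}$ by \eqref{dc}. In particular, $\curl H^k$ is closed in $H^{k-1}$. Any other field in $H^k_*$ with the same curl and divergence differs from $G$ by $(c_1,c_2,0)+\na\phi$, where
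\[
\phi=\sum_{\kappa\ne0}\phi_\kappa e^{i\kappa\cdot x'}\frac{\cosh(|\kappa|x_3)}{\cosh|\kappa|},\qquad \|\na\phi\|_k^2\simeq\sum_{\kappa\ne0}|\kappa|^{2k+1}|\phi_\kappa|^2 .
\]
Let $\langle\kappa\rangle=(1+|\kappa|^2)^{1/2}$. The third component of $L_{\id}$ prescribes $\langle\kappa\rangle^\sigma|\kappa|\tanh|\kappa|\,\phi_\kappa$ for $|\kappa|>n$. The fourth prescribes $c_1$, $c_2$, and $i\kappa\phi_\kappa$ for $0<|\kappa|\le n$. Hence $L_{\id}\colon H^k_*\to X^k$ is an isomorphism, with bounds independent of $n$.

\emph{The perturbation.} For a coefficient $c\in H^{l-1}$, the product law \eqref{prod} on $\Omega$ and on $\Gamma_1$ gives
\begin{equation}\label{mult}
\|c\na G\|_{k-1}+|c\,SG|_{k-\sigma-1/2}\lec\|c\|_{l-1}\|G\|_m
\end{equation}
whenever $l\ge\max(k,\sigma)$, $m\ge k$, and $l+m\ge k+\sigma+1$. We first take $(l,m)=(\sigma+1,k)$. This shows that $\KK_\eta G-\KK_{\id}G$ has norm at most $C\varepsilon\|G\|_k$ in the first three factors of $X^k$. Its first component does belong to $\curl H^k$, since $\na G_m\times\na\xi_m=\curl(G_m\na\xi_m)$ for smooth fields and the subspace is closed.

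For the last component, we have
\[
|\Pi(G\cdot\na'\xi)|_{k-1/2}\lec\varepsilon\|G\|_k+\mu\|G\|_\sigma,\qquad
\mu=\begin{cases}0,&k\le\sigma,\\ |\xi|_{\sigma+1},&k=\sigma+1/2,\\ n,&k=\sigma+1.\end{cases}
\]
The first case is \eqref{prod}. The second follows from the usual bound $|fg|_\sigma\lec|f|_\sigma\|g\|_{L^\infty}+\|f\|_{L^\infty}|g|_\sigma$. The third follows from the first, because $|\Pi f|_{\sigma+1/2}\lec n|f|_{\sigma-1/2}$.

For $k\le\sigma$, a Neumann series now inverts $L_\eta$. For the other two values of $k$, provided $\mu<\infty$, we get
\[
\|G\|_k\lec\|L_\eta G\|_{X^k}+\mu\|G\|_\sigma\lec(1+\mu)\|L_\eta G\|_{X^k}.
\]
The same estimate holds with $\lambda\xi$ in place of $\xi$, for $0\le\lambda\le1$. By the method of continuity, $L_\eta\colon H^k_*\to X^k$ is an isomorphism, and its inverse has norm $\lec1+\mu$.

\emph{Conclusion.} By \eqref{mult}, $\|(B,0)\|_{X^{\sigma+1}}\lec\|v\|_{\sigma+1}^2$. Thus $F=-L_\eta^{-1}(B,0)$ is the unique solution of \eqref{F}, and it obeys the stated bounds in $H^{\sigma+1}$ and $H^{\sigma+1/2}$. For $n<\infty$, both $L_\eta$ and $B$ depend polynomially on $(\xi,v)$, which gives the smoothness in~(i).

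For \eqref{lip}, set $E=\xi-\tilde\xi$ and $V=v-\tilde v$. Then
\[
L_\eta(F-\tilde F)=-\bigl(B-\tilde B+(\KK_\eta-\KK_{\tilde\eta})\tilde F,\ \Pi(\tilde F\cdot\na'E)\bigr).
\]
The last entry is bounded in $H^{k-1/2}(\Gamma_1)$ by $C_M|E|_{k+1/2}$. Each remaining term has the form estimated in \eqref{mult}, and there are two types. In the first, $c=O(\na E)+O(\na V)$ and $G$ is $\tilde v$ or $\tilde F$; we take $(l,m)=(k+\frac12,\sigma+\frac12)$. In the second, $c$ is an entry of $\dot a$ and $G=V$; we take $(l,m)=(\sigma+1,k)$. This proves \eqref{lip}.\qed

\subsection{Proof of Lemma~\ref{L2}}
Set $Q=q-\tilde q$, $W=V_t=F-\tilde F$, and $\Theta=\curl V(0)$. Let
\[
Y=\|V\|_\sigma+\|E\|_\sigma+\|\chi E\|_{\sigma+1/2},\qquad Y_0=\|V(0)\|_\sigma+\|\chi\Theta\|_{\sigma-1/2}.
\]
By the trace theorem, and by \eqref{lip} with $k=\sigma-1/2$,
\begin{equation}\label{W}
|E|_\sigma+\|\chi\na E\|_{\sigma-1/2}\lec Y,\qquad\|W\|_{\sigma-1/2}\lec_MY .
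\end{equation}
Since $E,V,Q\in H^{\sigma+1}$ and $W\in H^{\sigma+1/2}$, the computations below need no regularization.

\subsubsection{Div-curl estimates}
Subtracting the identities \eqref{cauchy} for the two solutions, we find
\begin{equation}\label{diffC}
\CC_\eta V=(\Theta,0)+O(\na E),\qquad\text{and hence}\qquad\p_t(\CC_\eta E)=(\Theta,0)+O(\na E).
\end{equation}
Together with $E(0)=0$, $E_t=V$, $V_t=W$, and \eqref{W}, this gives
\[
\|\chi\CC_\eta E\|_{\sigma-1/2}+\|\CC_\eta V\|_{\sigma-1}+\|E\|_\sigma+\|V\|_{\sigma-1}\lec J:=Y_0+C_M\int_0^tY .
\]
We apply \eqref{dceta} to $\chi E$. As $\|N-e_3\|_{L^\infty}\lec\varepsilon$, we get
\[
\|\chi E\|_{\sigma+1/2}\lec J+|SE_3|_0\lec J+|N\cdot SE|_0+\varepsilon Y .
\]
Likewise, $\|V\|_\sigma\lec J+|V_3|_{\sigma-1/2}$. The trace theorem and the identity $\p_3V_3=\dv V-\p_1V_1-\p_2V_2$ give
\[
|V_3|_{\sigma-1/2}\lec\|\Lambda^{\sigma-1}(\chi V_3)\|_1\lec\|\chi SV\|_0+\|\dv V\|_{\sigma-1}+\|V\|_{\sigma-1}\lec\|\chi SV\|_0+J+\varepsilon Y .
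\]
The constants in front of $\varepsilon Y$ do not depend on $M$, so these terms can be absorbed. Therefore,
\begin{equation}\label{coerc}
Y\lec J+\|\chi SV\|_0+|N\cdot SE|_0 .
\end{equation}

\subsubsection{Pressure estimates}\label{s:pressure}
The difference of the equations \eqref{mom} is
\begin{equation}\label{diffmom}
\p_j\eta\cdot W+\tilde F\cdot\p_jE=-\p_jQ .
\end{equation}
Since $Q$ has zero mean on $\Gamma_1$, \eqref{W} implies $\|Q\|_\sigma+\|\chi Q\|_{\sigma+1/2}\lec_MY$. Hence the function
\[
\pi=SQ+\tilde F\cdot SE\in H^1
\]
satisfies
\begin{equation}\label{pi}
\|\pi\|_0+\|\chi\pi\|_{1/2}\lec_MY,\qquad\text{and also}\qquad |SQ|_0\lec_MY .
\end{equation}

\subsubsection{Tangential estimates}
We need one commutator bound, namely
\begin{equation}\label{comm}
\|\Lambda^{-r}[S,f]g\|_0\lec\|\na'f\|_{\sigma-1/2}\|g\|_{\sigma-1/2-r},\qquad r\in\{0,1/2\}.
\end{equation}
To prove it, fix $x_3$, and let $f^\sharp$ and $g^\sharp$ be the functions on $\TT^2$ with Fourier coefficients $|\zeta||\hat f(\zeta)|$ and $|\hat g(\kappa)|$. Since
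\[
|\langle\kappa+\zeta\rangle^\sigma-\langle\kappa\rangle^\sigma|\lec|\zeta|\bigl(\langle\zeta\rangle^{\sigma-1}+\langle\kappa\rangle^{\sigma-1}\bigr),
\]
the Fourier coefficients of $[S,f]g$ are dominated by those of $g^\sharp\Lambda^{\sigma-1}f^\sharp+f^\sharp\Lambda^{\sigma-1}g^\sharp$. By \eqref{prod}, this function is bounded in $H^{-r}(\TT^2)$ by $\|\na'f\|_{H^{\sigma-1}(\TT^2)}\|g\|_{H^{\sigma-1/2-r}(\TT^2)}$. We estimate the first factor uniformly in $x_3$ by the trace theorem and take the $L^2$ norm in $x_3$. This gives \eqref{comm}.

Applying $S$ to \eqref{diffmom}, we obtain
\[
\p_j\eta\cdot SW+\p_j\pi=R_j:=\p_j\tilde F\cdot SE-[S,\p_j\eta]\cdot W-[S,\tilde F]\cdot\p_jE .
\]
Here $\|\chi R\|_0\lec_MY$. Indeed, for the first term we use $H^{\sigma-1/2}\cdot H^{1/2}\subset L^2$. For the other two we use \eqref{comm}, with $(f,g)=(\chi\p_j\eta,W)$ and $(f,g)=(\tilde F,\chi\p_jE)$, noting that $\chi$ commutes with $S$.

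We multiply by $\chi^2a_{ji}SV_i$, sum over $j$, and integrate by parts using the Piola identity. There is no contribution from $\Gamma_0$, where $N$ is vertical and $SV_3=0$. With $z=(N\cdot SV)|_{\Gamma_1}$, the result is
\begin{equation}\label{energy}
\frac12\frac{\dd}{\dd t}\|\chi SV\|_0^2+\int_{\Gamma_1}\pi z
=\int_\Omega\chi^2R_ja_{ji}SV_i+\int_\Omega\p_3(\chi^2)\,\pi\,N\cdot SV+\int_\Omega\chi^2\pi\,a_{ji}\p_jSV_i .
\end{equation}
The first two integrals on the right are bounded by $C_MY^2$. For the third, \eqref{diffC} gives $a_{ji}\p_jV_i=O(\na E)$, so that
\[
\chi a_{ji}\p_jSV_i=S\bigl(O(\chi\na E)\bigr)-[S,\chi a_{ji}]\p_jV_i .
\]
Also, $\na'(\chi a)=O(\chi\na\na'\xi)$ is bounded in $H^{\sigma-1/2}$. By \eqref{W} and \eqref{comm}, we get $\|\Lambda^{-1/2}(\chi a_{ji}\p_jSV_i)\|_0\lec_MY$. In view of \eqref{pi}, the third integral is bounded by $C_MY^2$ as well.

It remains to treat the boundary integral. On $\Gamma_1$ we have $F_i=-a_{ji}\p_jq=\gamma N_i-a_{\alpha i}\p_\alpha q$, where $\alpha$ runs over $1,2$. Since $\tilde F=F-W$, it follows that
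\begin{equation}\label{split}
\pi=\gamma N\cdot SE-W\cdot SE+SQ-\p_\alpha q\,a_{\alpha i}SE_i\qquad\text{on }\Gamma_1 .
\end{equation}
The first term produces the Rayleigh-Taylor energy:
\[
\int_{\Gamma_1}\gamma(N\cdot SE)z=\frac12\frac{\dd}{\dd t}\int_{\Gamma_1}\gamma(N\cdot SE)^2-\frac12\int_{\Gamma_1}\gamma_t(N\cdot SE)^2-\int_{\Gamma_1}\gamma(N\cdot SE)(N_t\cdot SE).
\]
The last two integrals are bounded by $C_MY^2$, due to \eqref{qb} and \eqref{W}.

For the second term in \eqref{split}, we note that $|SE|_1\le|\xi|_{\sigma+1}+|\tilde\xi|_{\sigma+1}\le C_M$. Thus \eqref{prod} gives
\[
|W\cdot SE|_{1/2}\lec|W|_{\sigma-1}|SE|_1\lec_MY,\qquad |z|_{-1/2}\lec|SV|_{-1/2}\lec Y,
\]
and the contribution of this term is bounded by $C_MY^2$.

The last two terms in \eqref{split} vanish if $n=\infty$. If $n<\infty$, the second condition in \eqref{trunc} gives $P^\perp z=-P^\perp((N-\tilde N)\cdot S\tilde v)$. Therefore,
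\[
|P^\perp z|_0\lec|N-\tilde N|_{\sigma-1}|S\tilde v|_{1/2}\lec_MY,\qquad
|z|_0\lec n^{1/2}|z|_{-1/2}+|P^\perp z|_0\lec_Mn^{1/2}Y .
\]
The first condition in \eqref{trunc} gives $SQ=P^\perp SQ$ on $\Gamma_1$. Using \eqref{pi} and \eqref{qsmall}, we conclude that
\[
\Bigl|\int_{\Gamma_1}(SQ)\,z\Bigr|+\Bigl|\int_{\Gamma_1}\p_\alpha q\,a_{\alpha i}(SE_i)\,z\Bigr|
\lec|SQ|_0|P^\perp z|_0+\|\na'q\|_{L^\infty(\Gamma_1)}|E|_\sigma|z|_0\lec_MY^2 .
\]

\subsubsection{Conclusion of the proof}
Collecting these bounds in \eqref{energy}, we have
\[
\frac{\dd}{\dd t}\Bigl(\|\chi SV\|_0^2+\int_{\Gamma_1}\gamma(N\cdot SE)^2\Bigr)\lec_MY^2 .
\]
We integrate in time, recalling that $E(0)=0$ and $\gamma\ge b/2$, and substitute the result in \eqref{coerc}. This yields
\[
Y(t)^2\le C_b^2Y_0^2+C_M\int_0^tY^2,
\]
and Gronwall's lemma completes the proof.\qed

\section{Proof of Theorem~\ref{T1}: uniqueness}
Let $(v,q,\eta)$ be the solution constructed above; it satisfies \eqref{RT} and $\|\xi\|_{\sigma+1}\le\varepsilon/2$ on $[0,T]$. Let $(\tilde v,\tilde q,\tilde\eta)$ be another solution with the same datum for which the left side of \eqref{bound} is finite. Let $t_0\in[0,T]$ be the largest time such that $\eta=\tilde\eta$ on $[0,t_0]$, and suppose that $t_0<T$.

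Since $\tilde\xi$ is continuous with values in $H^{\sigma+1}$, we have $\|\tilde\xi\|_{\sigma+1}<\varepsilon$ on $[0,t_1]$ for some $t_1\in(t_0,T]$. On this interval both are $M$-bounded $\infty$-solutions, for some $M$. Lemma~\ref{L2} gives $\eta=\tilde\eta$ on $[0,t_1]$, a contradiction. Hence $\eta=\tilde\eta$ and $v=\tilde v$ on $[0,T]$, and then $q=\tilde q$ by \eqref{top} and \eqref{mom}.\qed

\end{document}
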